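\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On large analytic ranks of elliptic curves]{On the proportion of elliptic curves with large analytic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G05, Secondary 11G40, 11M26}
\keywords{elliptic curve, analytic rank, GRH, Khintchine's inequality}

\begin{abstract}
We give a short proof of Cho and Jeong's bound, conditional on GRH, for the proportion of elliptic curves over $\bQ$ with large analytic rank. The proof sharpens the bound, and it also yields their estimate for the moments of the rank. It needs neither a count of curves with local conditions nor a trace formula. The Frobenius traces are controlled by Hasse's bound and by the fact that the Legendre symbol has mean zero.
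\end{abstract}

\maketitle

\section{Introduction}

This note is about how often an elliptic curve $E/\bQ$ has large analytic rank $r_E$. Write $\cE(X)$ for the set of curves of naive height at most $X$, described below, and put
\[
P(r_E\ge a)=\limsup_{X\to\infty}\frac{|\{E\in\cE(X): r_E\ge a\}|}{|\cE(X)|}.
\]
By GRH we mean the Riemann hypothesis for the functions $L(s,E)$ only. Our purpose is to give a short proof of the following theorem.

\begin{theorem}[Cho--Jeong {\cite[Theorem 1.1]{CJ}}]\label{main}
Under GRH, for every real $C>0$ and every integer $n\ge1$,
\[
P\bigl(r_E\ge(1+C)9n\bigr)\le\frac{1}{(9Cn)^{2n}}\sum_{k=0}^{n}\binom{2n}{2k}\Bigl(\frac12\Bigr)^{2n-2k}(2k)!\Bigl(\frac16\Bigr)^{k}.
\]
\end{theorem}

We deduce it from a sharper estimate. With $(2n-1)!!=1\cdot3\cdots(2n-1)$, set
\[
M_n=(2n-1)!!\,\Bigl(\frac43\Bigr)^n=\frac{4^n}{n!}\cdot\frac{(2n)!}{6^n}.
\]

\begin{theorem}\label{sharp}
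Under GRH, for every integer $n\ge1$,
\[
\limsup_{X\to\infty}\frac1{|\cE(X)|}\sum_{E\in\cE(X)}\max(r_E-4n-1,0)^{2n}\le1.01\,M_n.
\]
\end{theorem}

Markov's inequality turns this into a tail bound.

\begin{corollary}\label{tail}
Under GRH, for every integer $n\ge1$ and every real $a>4n+1$,
\[
P(r_E\ge a)\le\frac{1.01\,M_n}{(a-4n-1)^{2n}}.
\]
\end{corollary}

The table compares the two bounds for $P(r_E\ge a)$, rounded up. Its last row uses $n=1,2,3,5$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$a$ & $12$ & $16$ & $22$ & $36$\\ \hline
Theorem \ref{main} & $0.065$ & $0.012$ & $0.0035$ & $1.2\cdot10^{-5}$\\ \hline
Corollary \ref{tail} & $0.028$ & $0.0023$ & $6.8\cdot10^{-5}$ & $7.0\cdot10^{-9}$\\ \hline
\end{tabular}
\end{center}

\begin{remark}
(1) Like the earlier arguments, ours bounds the rank by a sum over primes and estimates the $2n$-th moment of that sum. For the second step, Cho and Jeong count curves with prescribed local conditions in terms of Hurwitz class numbers. They then apply the Eichler--Selberg trace formula to evaluate mixed moments of the coefficients at primes and at squares of primes, and they sum the resulting error terms. None of this is used here. We do not even compute the variance of $a_p(E)$. Using Hasse's bound in its place costs a factor $4^n$, which we can afford mainly because our primes run up to about $X^{1/(4n)}$, against $X^{1/(9n)}$ in \cite{CJ}.

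(2) The closest earlier argument is that of Heath-Brown \cite[Theorem 2 and \S7]{Hea}, which gives $P(r_E\ge a)\ll(3a/2)^{-a/12}$. We take three ideas from it: bounding squares trivially, discarding minimality by positivity, and finding all the cancellation in the constant coefficient of the curve. His primes run up to $X^{1/(6n)}$. That range leads to Corollary \ref{tail} with $6n+1$ in place of $4n+1$, which is too weak for Theorem \ref{main}. At $a=15$, for instance, it gives about $1/48$, while Theorem \ref{main} gives $7/432$. Our change is to average against a weight for which the cancellation is exact. This lengthens the range and removes his Gauss sums and exponential sum estimates.

(3) Phillips and Sharma \cite{PS} have recently carried the method of \cite{CJ} over to number fields. They also count curves with local conditions, and in addition they assume the Riemann hypothesis for symmetric square $L$-functions. Over $\bQ$ they state the decay rate $a^{-2a/9+o(a)}$, and the values they tabulate for $15\le a\le35$ are smaller than ours. Corollary \ref{tail}, with $n=\lfloor(1-\epsilon)a/4\rfloor$ and $\epsilon>0$ arbitrarily small, gives $P(r_E\ge a)\le a^{-a/4+o(a)}$.
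\end{remark}

We also recover the other theorem of \cite{CJ} on ranks. The bound in \cite[Theorem 1.3]{CJ} for the $m$-th moment equals $\sum_{0\le k\le m/2}\binom m{2k}\bigl(\frac{9m+1}2\bigr)^{m-2k}(2k)!\,6^{-k}$, and the term $k=0$ already suffices.

\begin{theorem}\label{moments}
Under GRH, for every integer $m\ge1$,
\[
\limsup_{X\to\infty}\frac1{|\cE(X)|}\sum_{E\in\cE(X)}r_E^m\le\Bigl(\frac{9m+1}2\Bigr)^m.
\]
For $m\ge2$ the right side may be lowered to $(2m+3+\sqrt{m+1})^m$.
\end{theorem}

The family is the same as in \cite{CJ}. We identify $(A,B)\in\bZ^2$ with the curve $y^2=x^3+Ax+B$. Then $\cE(X)$ consists of the pairs in the box $|A|\le X^{1/3}$, $|B|\le X^{1/2}$ such that $4A^3+27B^2\ne0$ and
\begin{equation}\tag{M}\label{M}
\text{no prime $p$ has both $p^4\mid A$ and $p^6\mid B$.}
\end{equation}

The idea of the proof is to fix $A$ and to draw $B$ from a distribution that is exactly uniform modulo every $q\le X^{1/2}/\log X$. For each prime $p$ in our range, toss a $\pm1$ coin with mean $-a_p(E)/(2\sqrt p)$. Any $2n$ of these coins turn out to be fair and independent, so the $2n$-th moment of the prime sum is at most that of a sum with random signs.

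The tools are known. Weights with compactly supported Fourier transform are familiar from the large sieve \cite{Mon}. Lemma \ref{khin} is a form of Khintchine's inequality due to Karagulyan \cite[Corollary 1.3]{Kar}, who also reduces it to $\pm1$-valued variables. We prove what we need of both. Beyond textbook facts, we quote only the explicit formula \eqref{EF} for a single curve.

Section \ref{weight} constructs the weight, and Section \ref{traces} proves the moment inequality. Neither uses GRH. The theorems on ranks are deduced in Section \ref{ranks}.

\section{Counting elliptic curves with a weight}\label{weight}

Throughout, $X$ exceeds a large absolute constant and $Q=X^{1/2}/\log X$.

\begin{lemma}\label{w}
There is a probability measure $w$ on $\bZ$ that gives mass exactly $1/q$ to each residue class modulo each $q\le Q$, and such that
\[
\frac1{|\cE(X)|}\sum_{(A,B)\in\cE(X)}F(A,B)\le1.01\,\sup_{A\in\bZ}\sum_{B\in\bZ}w(B)F(A,B)
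\]
for every function $F\colon\bZ^2\to[0,\infty)$.
\end{lemma}

\begin{proof}
The Fej\'er kernel $K(u)=\bigl(\frac{\sin\pi u}{\pi u}\bigr)^2$ has Fourier transform $\widehat K(t)=\max(1-|t|,0)$. Put
\[
w(B)=\frac1{2H}\int_{-H}^{H}\frac1QK\Bigl(\frac{B-v}Q\Bigr)\,dv,\qquad H=X^{1/2}+Q\sqrt{\log X}.
\]
For $q\le Q$, Poisson summation gives
\[
\sum_{B\equiv b\bmod q}\frac1QK\Bigl(\frac{B-v}Q\Bigr)=\frac1q\sum_{h\in\bZ}\widehat K\Bigl(\frac{hQ}q\Bigr)e^{2\pi ih(b-v)/q}=\frac1q.
\]
Averaging over $v$ proves the first assertion, and the case $q=1$ shows that the total mass is $1$. Moreover,
\begin{equation}\label{lower}
w(B)\ge\frac1{2H}\int_{|u|\le\sqrt{\log X}}K(u)\,du=\frac{1+o(1)}{2X^{1/2}}\qquad\text{for }|B|\le X^{1/2}.
\end{equation}

The box contains $(4+o(1))X^{5/6}$ pairs with $AB\ne0$. At most $4X^{5/6}\sum_pp^{-10}<0.004X^{5/6}$ of them violate \eqref{M}, and at most two for each $A$ are singular. Hence $|\cE(X)|\ge3.99X^{5/6}$. The second assertion now follows from \eqref{lower}, because $A$ takes $(2+o(1))X^{1/3}$ values and $4/3.99<1.01$.
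\end{proof}

\section{A moment inequality for Frobenius traces}\label{traces}

For a prime $p\ge5$ and any $(A,B)\in\bZ^2$, define
\[
\xi_p(A,B)=\frac1{2\sqrt p}\sum_{x\bmod p}\Bigl(\frac{x^3+Ax+B}p\Bigr).
\]
If $E=(A,B)\in\cE(X)$, the equation is minimal at $p$, so $\xi_p(A,B)=-a_p(E)/(2\sqrt p)$ whether the reduction is good or bad. For all integers $A$ and $B$ we have
\begin{equation}\label{local}
|\xi_p(A,B)|\le1,\qquad\sum_{b\bmod p}\xi_p(A,b)=0.
\end{equation}
The inequality is Hasse's bound, unless the cubic has a repeated root modulo $p$, in which case the character sum is $0$ or $\pm1$. The identity holds because, for each $x$, the value $x^3+Ax+b$ runs over all residues as $b$ does.

\begin{theorem}\label{ineq}
Let $n\ge1$ be an integer and $z=Q^{1/(2n)}$. For any real numbers $c_p$,
\[
\frac1{|\cE(X)|}\sum_{(A,B)\in\cE(X)}\Bigl(\sum_{5\le p\le z}c_p\xi_p(A,B)\Bigr)^{2n}\le1.01\,(2n-1)!!\,\Bigl(\sum_{5\le p\le z}c_p^2\Bigr)^n.
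\]
\end{theorem}

\begin{lemma}[\cite{Kar}]\label{khin}
Let $(\xi_j)$ be finitely many random variables with values in $[-1,1]$, such that $\bE\prod_{j\in J}\xi_j=0$ for every set of indices $J$ with $1\le|J|\le2n$. Then, for any real numbers $c_j$,
\[
\bE\Bigl(\sum_jc_j\xi_j\Bigr)^{2n}\le(2n-1)!!\,\Bigl(\sum_jc_j^2\Bigr)^n.
\]
\end{lemma}

\begin{proof}
Conditionally on $(\xi_j)$, choose independent signs $\epsilon_j=\pm1$ with means $\xi_j$. Then $\bE\prod_{j\in J}\epsilon_j=\bE\prod_{j\in J}\xi_j$ for every set $J$, and Jensen's inequality gives
\[
\bE\Bigl(\sum_jc_j\xi_j\Bigr)^{2n}\le\bE\Bigl(\sum_jc_j\epsilon_j\Bigr)^{2n}=\sum_{j_1,\dots,j_{2n}}c_{j_1}\cdots c_{j_{2n}}\,\bE(\epsilon_{j_1}\cdots\epsilon_{j_{2n}}).
\]
Since $\epsilon_j^2=1$, the last expectation is $1$ if every index occurs an even number of times, and $0$ otherwise. Each surviving term is nonnegative, and its indices agree in pairs for at least one of the $(2n-1)!!$ pairings of $\{1,\dots,2n\}$. The terms belonging to a given pairing add up to $(\sum_jc_j^2)^n$.
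\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
Fix $A$ and let $B$ be random with law $w$. Let $q>1$ be a product of at most $2n$ distinct primes in $[5,z]$. Then $q\le Q$, so $B$ is uniform modulo $q$. By the Chinese remainder theorem and \eqref{local},
\[
\bE\prod_{p\mid q}\xi_p(A,B)=\prod_{p\mid q}\Bigl(\frac1p\sum_{b\bmod p}\xi_p(A,b)\Bigr)=0.
\]
Thus Lemma \ref{khin} applies for each $A$, and Lemma \ref{w} with $F=(\sum_pc_p\xi_p)^{2n}$ finishes the proof.
\end{proof}

\section{The distribution of analytic ranks}\label{ranks}

We now assume GRH. Normalize $L(s,E)$ to have central point $1/2$, let $N_E$ be the conductor, and write $-\frac{L'}{L}(s,E)=\sum_{l\ge1}\widehat a_E(l)\Lambda(l)l^{-s}$. Thus $\widehat a_E(p)=a_p(E)/\sqrt p$ and $|\widehat a_E(p^k)|\le2$. We use Weil's explicit formula with the Fej\'er kernel, in which the zeros away from the central point contribute nonnegatively. It gives, for $z\ge2$ and with an absolute implied constant,
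\begin{equation}\label{EF}
r_E\log z\le\log N_E-2\sum_{l\le z}\frac{\widehat a_E(l)\Lambda(l)}{\sqrt l}\Bigl(1-\frac{\log l}{\log z}\Bigr)+O(1).
\end{equation}
This inequality goes back to Mestre \cite{Mes}; see \cite[\S2]{Bru} or \cite[(2.1)]{Hea}. It is also the starting point of \cite[\S4]{CJ}. Put
\[
u_p=\frac{\log p}{\log z},\qquad c_p=\frac{4u_p(1-u_p)}{\sqrt p},\qquad S(A,B)=\sum_{5\le p\le z}c_p\xi_p(A,B).
\]

\begin{lemma}\label{rank}
We have $\sum_{5\le p\le z}c_p^2=\frac43+O(1/\log z)$ and, uniformly for $E=(A,B)\in\cE(X)$,
\[
r_E\le\frac{\log X}{\log z}+1+S(A,B)+O\Bigl(\frac1{\log z}\Bigr).
\]
\end{lemma}

\begin{proof}
For a Lipschitz function $g$ on $[0,1]$, Mertens' estimate $\sum_{p\le x}(\log p)/p=\log x+O(1)$ and partial summation give
\begin{equation}\label{mertens}
\sum_{p\le z}\frac{u_p}p\,g(u_p)=\int_0^1g(u)\,du+O_g\Bigl(\frac1{\log z}\Bigr).
\end{equation}
The choice $g(u)=16u(1-u)^2$ proves the first claim.

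For the second, divide \eqref{EF} by $\log z$ and use $N_E\le16|4A^3+27B^2|\le496X$. The primes $l\ge5$ contribute exactly $S(A,B)$. The squares of primes contribute at most $1+O(1/\log z)$, by $|\widehat a_E(p^2)|\le2$ and \eqref{mertens} with $g(u)=4\max(1-2u,0)$. The terms $l=2,3$ and $l=p^k$ with $k\ge3$ contribute $O(1/\log z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $z=Q^{1/(2n)}$, so that $\log X/\log z\to4n$. By Lemma \ref{rank},
\[
\max(r_E-4n-1,0)\le|S(A,B)|+o(1)
\]
uniformly on $\cE(X)$. By Theorem \ref{ineq} and Lemma \ref{rank}, the mean of $S^{2n}$ over $\cE(X)$ is at most $1.01M_n+o(1)$. Minkowski's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $t=9Cn$ and $D=(2n)!/6^n$. The terms $k=n$ and $k=n-1$ of the sum in Theorem \ref{main} equal $D$ and $\frac34D$. So it is enough to show that
\[
P(r_E\ge9n+t)\le\frac{1.01\,D}{t^{2n}}.
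\]

If $t\le5n-1$, then $9n+t-(4n+1)\ge2t$, and Corollary \ref{tail} gives
\[
P(r_E\ge9n+t)\le\frac{1.01\,M_n}{(2t)^{2n}}=\frac1{n!}\cdot\frac{1.01\,D}{t^{2n}}.
\]

If $t>5n-1$, we apply Corollary \ref{tail} with $n+1$ in place of $n$. Since $9n+t-(4n+5)\ge t$,
\[
P(r_E\ge9n+t)\le\frac{1.01\,M_{n+1}}{t^{2n+2}}\le\Bigl(\frac{4^n}{n!}\cdot\frac{4(2n+1)}{3(5n-1)^2}\Bigr)\frac{1.01\,D}{t^{2n}}.
\]
The factor in parentheses is $1$ for $n=1$, and at most $\frac{32}3\cdot\frac{20}{243}<1$ for $n\ge2$. \qed

\subsection{Proof of Theorem \ref{moments}}
Let $\|\cdot\|_m$ be the $L^m$ norm for the uniform probability measure on $\cE(X)$. Suppose that $m\ge2$ and take $n=\lceil m/2\rceil$. The arithmetic--geometric mean inequality gives $(2n-1)!!\le n^n$, so $1.01M_n\le(2n)^n$. By Theorem \ref{sharp},
\[
\limsup_{X\to\infty}\|r_E\|_m\le\limsup_{X\to\infty}\|r_E\|_{2n}\le4n+1+\sqrt{2n}\le2m+3+\sqrt{m+1}.
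\]
The last expression is at most $3m+3\le(9m+1)/2$.

For $m=1$ the asserted bound $5$ is weaker than Brumer's bound $2.3$ \cite{Bru}, but we include a direct proof. By Lemma \ref{rank} with $z=X^{1/4}$, it suffices to show that $\sum_{\cE(X)}S=o(X^{5/6})$. As $0\le c_p\le p^{-1/2}$, we have $S\ll X^{1/8}$. So adding or removing any of the $O(X^{1/2})$ pairs in the box with $A(4A^3+27B^2)=0$ changes the sum by $O(X^{5/8})$.

For $A\ne0$, the indicator of \eqref{M} is $\sum_{d^4\mid A,\ d^6\mid B}\mu(d)$. When $d^4\mid A$, the function $b\mapsto\xi_p(A,d^6b)$ has period $p$ and mean zero. This follows from \eqref{local} if $p\nmid d$, and from $\xi_p(0,0)=0$ if $p\mid d$. Its sum over any interval is therefore at most $p$ in absolute value. There are $O(X^{1/3})$ pairs $(A,d)$ with $0<|A|\le X^{1/3}$ and $d^4\mid A$, so
\[
\sum_{(A,B)\in\cE(X)}S(A,B)\ll X^{5/8}+X^{1/3}\sum_{p\le z}p^{1/2}\ll X^{17/24},
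\]
as required. \qed

\begin{thebibliography}{Mon}

\bibitem[Bru]{Bru} A. Brumer, \emph{The average rank of elliptic curves I}, Invent. Math. \textbf{109} (1992), 445--472.

\bibitem[CJ]{CJ} P. J. Cho and K. Jeong, \emph{On the distribution of analytic ranks of elliptic curves}, arXiv:2003.09102. Theorem numbers refer to the arXiv version.

\bibitem[Hea]{Hea} D. R. Heath-Brown, \emph{The average analytic rank of elliptic curves}, Duke Math. J. \textbf{122} (2004), 591--623.

\bibitem[Kar]{Kar} G. A. Karagulyan, \emph{Probability inequalities for multiplicative sequences of random variables}, arXiv:2001.01070.

\bibitem[Mes]{Mes} J.-F. Mestre, \emph{Formules explicites et minorations de conducteurs de vari\'et\'es alg\'ebriques}, Compositio Math. \textbf{58} (1986), 209--232.

\bibitem[Mon]{Mon} H. L. Montgomery, \emph{The analytic principle of the large sieve}, Bull. Amer. Math. Soc. \textbf{84} (1978), 547--567.

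\bibitem[PS]{PS} T. Phillips and S. Sharma, \emph{Upper bounds for moments of analytic ranks of elliptic curves over number fields}, arXiv:2607.15998.

\end{thebibliography}

\end{document}
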